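\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}

\newcommand{\pow}{\mathscr{P}}
\newcommand{\filt}{\mathcal{F}}
\newcommand{\ideal}{\mathcal{I}}
\newcommand{\csf}{2^\omega}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\maps}{\mathcal{C}}
\newcommand{\hyp}{\mathcal{K}}
\newcommand{\MI}{\mathsf{MI}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\res}{{\restriction}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\title[$C_p(X)$ Menger at infinity only for discrete $X$]{A model in which $C_p(X)$ is Menger at infinity only for discrete $X$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bella and Hern\'andez-Guti\'errez used a Menger ultrafilter to obtain a non-discrete space $X$ such that $C_p(X)$ has a Menger remainder. We prove that the existence of such a space is independent of ZFC. In fact, it is consistent that every Menger remainder of a topological group is $\sigma$-compact, which answers a question of Bella, Tokg\"oz and Zdomskyy. We also show that such a space $X$, even one without isolated points, exists in a model with no $P$-points.
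\end{abstract}

\maketitle

\section{Introduction}

All spaces are Tychonoff. A space is \emph{Menger} if, whenever $\mathcal{U}_0,\mathcal{U}_1,\dots$ are open covers of it, there are finite $\mathcal{V}_n\subset\mathcal{U}_n$ such that $\bigcup_n\mathcal{V}_n$ is still a cover. A space $X$ is \emph{Menger at infinity} if $\beta X\setminus X$ is Menger. The trivial examples are the \v Cech-complete spaces, whose remainders are $\sigma$-compact.

Bella, Tokg\"oz and Zdomskyy asked whether ZFC provides a non-trivial example that is a topological group \cite[Question 1.7]{btz}. For the group $C_p(X)$ of continuous real-valued functions with the pointwise topology, they conjectured that there are only trivial examples \cite[Question 6.1]{btz}. This would mean that $X$ has to be countable and discrete. Bella and Hern\'andez-Guti\'errez then proved the following. Here $\xi(\filt)$ is the space obtained by adding to the discrete space $\omega$ one point whose neighborhoods have trace $\filt$ on $\omega$, and $\filt^+\subset\pow(\omega)$ is the family of $\filt$-positive sets.

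\begin{thm}[{\cite[Theorem 3.2]{bhg}}]\label{bhg}
For a free filter $\filt$ on $\omega$, the space $C_p(\xi(\filt))$ is Menger at infinity exactly when $\filt^+$ is Menger.
\end{thm}

Menger ultrafilters exist if $\mathfrak d=\mathfrak c$ (see \cite{canjar,crz}), so the conjecture is consistently false. This is the main theorem of \cite{bhg}. It left open whether the conjecture is false in ZFC, and in particular whether ZFC proves that some free filter has $\filt^+$ Menger \cite[Question 4.2]{bhg}. Krupski \cite{krupski} characterized these filters as the strong $P$-filters. Molica Bisci, Repov\v s and Zdomskyy \cite{mrz} constructed new ones from $\mathfrak r=\mathfrak d=\mathfrak c$, and recorded that the problems for filters and for groups were both still open. The best non-existence results that we know of need more than the Menger property of the remainder.

\begin{thm}\label{known}
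Each of the following is consistent with ZFC.
\begin{enumerate}[label=(\alph*)]
\item \cite[Corollary 1.5]{btz} Every remainder of a topological group that has the Scheepers property is $\sigma$-compact.
\item \cite[Theorem 1.6]{btz} Every remainder of a topological group that has Menger square is $\sigma$-compact.
\item \cite{mrz} There is no free filter $\filt$ such that both $\filt$ and $\filt^+$ are Menger.
\end{enumerate}
\end{thm}

Our main result removes the extra hypotheses. We get it by showing that the Baire category theorem may hold with ``Menger'' in place of ``closed''.

\begin{thm}\label{main}
It is consistent with ZFC that all of the following hold.
\begin{enumerate}[label=(\alph*)]
\item No non-empty compact space is a countable union of Menger subspaces with empty interior.
\item Every topological group that is Menger at infinity is \v Cech-complete.
\item $C_p(X)$ is Menger at infinity if and only if $X$ is countable and discrete.
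\item There is no free filter $\filt$ on $\omega$ with $\filt^+$ Menger.
\end{enumerate}
\end{thm}

So the conjecture from \cite{btz} is independent of ZFC, and the answers to \cite[Question 1.7]{btz} and \cite[Question 4.2]{bhg} are negative. The main theorem of \cite{bhg} therefore needs some hypothesis beyond ZFC. Our second result shows that it does not need a Menger ultrafilter, and that the example can be taken crowded, that is, without isolated points.

\begin{thm}\label{second}
The principle $\diamondsuit(\mathfrak d)$ implies that there is a countable crowded space $X$ with $C_p(X)$ Menger at infinity. In particular, it is consistent that such a space exists and there are no $P$-points.
\end{thm}

Theorem \ref{main} is proved in section \ref{modelsection}. Theorem \ref{second} is proved in section \ref{examplesection}, where we also settle Questions 4.3 and 4.4 of \cite{bhg}. Some remaining problems are listed in section \ref{quessection}.

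\section{Preliminaries and notation}

\subsection{The Menger property}
We use the following standard facts freely (see \cite{bhg,btz}).
\begin{enumerate}[label=(\roman*)]
\item The class of Menger spaces contains the compact spaces. It is closed under closed subspaces, continuous images, perfect preimages, countable unions and products with compact spaces. It does not contain $\omega^\omega$.
\item If one remainder of a space is Menger, then all of them are. Hence a subspace $N$ of a compact metrizable space $Z$ is Menger at infinity if and only if $Z\setminus N$ is Menger.
\item (Hurewicz, see \cite[Theorem 13]{scheepers}) In inning $n\in\omega$ of the \emph{Menger game}, player I plays an open cover and player II selects a finite subfamily of it. Player II wins if all the selected sets together form a cover. On a Menger space, player I has no winning strategy.
\end{enumerate}

Let $\MI$ be the class of separable metrizable spaces that are Menger at infinity. By $\hyp(N)$ we denote the space of compact subsets of $N$ with the Vietoris topology, in which $\emptyset$ is an isolated point. Part (c) of the next lemma is contained in \cite[Section 3]{krupski}.

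\begin{lemma}\label{closure}
\begin{enumerate}[label=(\alph*)]
\item $\MI$ contains the Polish spaces and is closed under closed subspaces and countable products.
\item Let $Z$ be Polish. For $n\in\omega$, let $\varphi_n:Z\to Z_n$ be continuous and let $N_n\subset Z_n$ belong to $\MI$. Then $\bigcap_n\varphi_n^{-1}[N_n]\in\MI$. In particular, $\MI$ is closed under open subspaces.
\item If $N\subset\csf$ belongs to $\MI$, then so does $\hyp(N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Polish spaces have $\sigma$-compact remainders. A closed subspace of $N$ has a remainder that is closed in a remainder of $N$. If $Z_n$ is a compactification of $N_n$, then $\prod_n Z_n\setminus\prod_n N_n$ is the union of the sets $(Z_n\setminus N_n)\times\prod_{m\neq n}Z_m$.

(b) The intersection is homeomorphic to the closed subspace
$\{\pair{z,w}:\forall n\ (w_n=\varphi_n(z))\}$ of $Z\times\prod_nN_n$. For the last assertion, let $Z$ be an open subset of a metrizable compactification and use the inclusion map.

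(c) $\hyp(\csf)\setminus\hyp(N)$ is the projection of the closed subset $\{\pair{K,z}:z\in K\}$ of the Menger space $\hyp(\csf)\times(\csf\setminus N)$.
\end{proof}

The next lemma will produce our forcing conditions. This way of using the Menger game on a remainder goes back to Telg\'arsky (see \cite[Section 3]{krupski}). The final assertion is due to Sakai (see \cite{aurichi-bella}).

\begin{lemma}\label{compact}
Let $N\in\MI$ be non-empty and let $A_k$, $k\in\omega$, be dense subsets of $N$. Then there is a non-empty compact $R\subset N$ such that $A_k\cap R$ is dense in $R$ for every $k$. Consequently, every member of $\MI$ is a Baire space.
\end{lemma}
\begin{proof}
Let $\pair{Z,d}$ be a metric compactification of $N$. We describe a strategy for player I on $Z\setminus N$, along which he builds finite sets $F_0\subset F_1\subset\dots\subset N$. Let $F_0$ be a singleton. In inning $n$ he plays the cover by the sets $\{z:d(z,F_n)>\varepsilon\}$, $\varepsilon>0$. The reply of player II amounts to a number $\varepsilon_n>0$. Player I then takes a finite $F_{n+1}$ with $F_n\subset F_{n+1}\subset N$ such that
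\begin{enumerate}
\item $d(z,F_m)<\varepsilon_m$ for all $z\in F_{n+1}$ and $m\leq n$, and
\item for all $z\in F_n$ and $k\leq n$ there is $z'\in F_{n+1}\cap A_k$ with $d(z,z')<2^{-n}$.
\end{enumerate}
He can do so because the inequalities in (1) define an open set that contains $F_n$.

Take a play in which this strategy loses, and let $R$ be the closure of $\bigcup_nF_n$ in $Z$. By (1), every $z\in R$ satisfies $d(z,F_m)\leq\varepsilon_m$ for all $m$. Since player II has covered $Z\setminus N$, we get $R\subset N$. By (2), each $A_k\cap R$ is dense in $R$.

For the last assertion, suppose that the $A_k$ are also open. Apply the above inside a given non-empty open subset of $N$, and then use the Baire category theorem in $R$.
\end{proof}

\subsection{The Cantor set and filters}
For $s\in2^{<\omega}$ let $[s]=\{t\in\csf:s\subset t\}$. The distance $d(t,t')$ between distinct $t,t'\in\csf$ is $2^{-n}$, where $n$ is least with $t(n)\neq t'(n)$. Let $\maps$ be the space of continuous maps $\csf\to\csf$ with the supremum metric $\rho$. This is a complete separable ultrametric space. A \emph{ball} in $\maps$ is a closed ball of radius $2^{-n}$ for some $n\in\omega$. Balls are clopen, and there are countably many of them.

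We identify $\pow(\omega)$ with $\csf$. For a free filter $\filt$, the dual ideal is $\filt^*=\{\omega\setminus a:a\in\filt\}$, and $\filt^+=\pow(\omega)\setminus\filt^*$. By an \emph{ideal} we always mean the dual of a free filter.

Call $\pair{X,Y}$ a \emph{Menger pair} if $X$ and $Y$ are disjoint dense subsets of $\csf$ and both $\csf\setminus X$ and $\csf\setminus Y$ are Menger. For instance, if $\filt^+$ is Menger, then $\pair{\filt^*,\filt}$ is a Menger pair.

\subsection{Forcing}
An extension is \emph{$\omega^\omega$-bounding} if each of its elements of $\omega^\omega$ is pointwise below one from the ground model. Such an extension contains no Cohen reals over the ground model. Closed subsets of Polish spaces are reinterpreted in larger models through their codes, and keep their names.

Assume CH, and let $\pair{\PP_\alpha,\dot\QQ_\alpha:\alpha<\omega_2}$ be a countable support iteration in which each iterand is forced to be proper, $\omega^\omega$-bounding and of size at most $\mathfrak c$. The following facts are due to Shelah \cite{shelah} (see also \cite{abraham}).
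\begin{enumerate}[label=(F\arabic*)]
\item $\PP_{\omega_2}$ is proper, $\omega^\omega$-bounding and $\omega_2$-c.c.
\item For $\alpha<\omega_2$, $\PP_\alpha$ has a dense subset of size at most $\omega_1$ and forces CH.
\item If $\alpha\leq\omega_2$ has uncountable cofinality, then each real added by $\PP_\alpha$ is added by some $\PP_\beta$ with $\beta<\alpha$.
\end{enumerate}

\section{The model}\label{modelsection}

Everything in Theorem \ref{main} will follow from one statement about the Cantor set.

\begin{thm}\label{actualthm}
It is consistent with ZFC that $\mathfrak d=\omega_1$ and there are no Menger pairs.
\end{thm}

We first carry out the reduction. The use of an irreducible map and of a coset is taken from \cite[Lemma 3.1]{btz}.

\begin{proof}[Proof of Theorem \ref{main}]
Assume that there are no Menger pairs. Then (d) is immediate.

(a) Suppose that $K=\bigcup_nM_n$ is non-empty and compact, and that each $M_n$ is Menger and has empty interior.

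We may assume that $K$ is metrizable. To see this, build countable families $\emptyset=\Phi_0\subset\Phi_1\subset\cdots$ of continuous functions $K\to[0,1]$ as follows. Fix a countable base of the topology that $\Phi_m$ generates on $K$. For each non-empty $U$ in this base and each $n$, pick $x\in U\setminus M_n$. Since $M_n$ is Lindel\"of, some continuous function $K\to[0,1]$ vanishes at $x$ and is positive on $M_n$. Put one such function in $\Phi_{m+1}$. Let $\pi$ be the diagonal map of $\bigcup_m\Phi_m$. The preimage of any non-empty open subset of the metrizable space $\pi[K]$ contains one of the sets $U$ above, and the point $x$ chosen for $U$ and $n$ satisfies $\pi(x)\notin\pi[M_n]$. So the Menger sets $\pi[M_n]$ have empty interior in $\pi[K]$.

We may further assume that $K=\csf$. Indeed, there are a closed $T\subset\csf$ and an irreducible continuous surjection $\psi:T\to K$. Preimages of dense sets under $\psi$ are dense, so the Menger sets $\psi^{-1}[M_n]$ have empty interior in $T$. They cover $T$, so $T$ has no isolated points and is a Cantor set.

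Every non-empty clopen subset of $\csf$ is a copy of $\csf$, so it is not covered by two Menger sets with empty interior. By induction, $M_0\cup\dots\cup M_n$ has empty interior for each $n$. Enumerate the non-empty clopen sets, and pick $a_n\notin M_0\cup\dots\cup M_n$ in the $n$-th one. The dense set $Q=\{a_n:n\in\omega\}$ meets each $M_n$ in a finite set. So $M_n\setminus Q$ is an $F_\sigma$ subset of $M_n$, and hence Menger. Then $\csf\setminus Q$ is Menger, which is absurd because it is homeomorphic to $\omega^\omega$.

(b) Let $G$ be a group that is Menger at infinity. Its remainder is Lindel\"of, so $G$ is of countable type \cite{hen-is}. In particular, $G$ contains a non-empty compact set with a countable neighborhood base. Every such group is a dense subgroup of a \v Cech-complete group $\tilde G$ \cite[Theorem 4.3.16]{at}. Suppose that there is $g\in\tilde G\setminus G$. Then $\beta\tilde G$ is a compactification of each of the disjoint homeomorphic spaces $G$ and $gG$. The two remainders are Menger, have empty interior and cover $\beta\tilde G$, contrary to (a). So $G=\tilde G$.

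(c) This follows from (b), because $C_p(X)$ is \v Cech-complete precisely when $X$ is countable and discrete \cite[I.3.3]{arkh}.
\end{proof}

We turn to Theorem \ref{actualthm}. As in Shelah's model without $P$-points \cite{shelah} and in \cite[Section 4]{btz}, we destroy the possible examples one at a time with $\omega^\omega$-bounding posets. What is new is the single step. For a Menger pair $\pair{X,Y}$ we add a map $f\in\maps$ which sends certain compact sets $D_n$ into $X$, while $f[\bigcap_nU_n]$ meets $Y$ for every choice of neighborhoods $U_n\supset D_n$. This is incompatible with the Menger property of $\csf\setminus X$. We begin with the sets $D_n$.

\begin{lemma}\label{skeleton}
There are pairwise disjoint Cantor sets $E_i\subset\csf$, $i\in\omega$, and non-empty compact sets $D_0\subset D_1\subset\dots\subset\csf$ such that
\begin{enumerate}[label=(\alph*)]
\item each $D_n$ is a union of some of the $E_i$, and each $E_i$ lies in some $D_n$, and
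\item every open set that meets $D_n$ contains some $E_i$ with $E_i\subset D_{n+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D_0$ be a nowhere dense Cantor set. Suppose that $D_n$ is compact and nowhere dense. Going through the $s\in2^{<\omega}$ with $[s]\cap D_n\neq\emptyset$ one at a time, choose pairwise disjoint nowhere dense Cantor sets $E_{n,s}\subset[s]\setminus D_n$. Let $D_{n+1}=D_n\cup\bigcup_sE_{n,s}$. Every neighborhood of $D_n$ contains all but finitely many of the $E_{n,s}$, so $D_{n+1}$ is compact. It is also meager, and thus nowhere dense. Finally, let the $E_i$ enumerate $D_0$ and all the sets $E_{n,s}$.
\end{proof}

We fix these sets in the ground model. Their properties persist in every extension, by $\Pi^1_1$ absoluteness. Let $E=\prod_iE_i$, and let $\{B_k:k\in\omega\}$ be a base of non-empty open subsets of $E$ in which each member is listed infinitely often.

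In Lemmas \ref{special}--\ref{dense}, $\pair{X,Y}$ is a Menger pair. Define
$$
S=\{\pair{f,y}\in\maps\times E:\forall i\in\omega\ (f(y_i)\in Y\text{ and }f[E_i\setminus\{y_i\}]\subset X)\}.
$$

\begin{lemma}\label{special}
$S$ belongs to $\MI$ and is dense in $\maps\times E$.
\end{lemma}
\begin{proof}
For $i,m\in\omega$, consider the maps $\pair{f,y}\mapsto f(y_i)\in\csf$ and $\pair{f,y}\mapsto f[E_i\setminus[y_i\res m]]\in\hyp(\csf)$. They are continuous, since $E_i\setminus[y_i\res m]$ is a locally constant function of $y$. A pair is in $S$ if and only if all maps of the first kind send it into $Y$ and all maps of the second kind send it into $\hyp(X)$. So $S\in\MI$ by Lemma \ref{closure}.

Now let $f_0\in\maps$, $y\in E$ and $\varepsilon>0$. Given $f_i$, we define $f_{i+1}\in\maps$. Take a clopen $U\supset E_i$ disjoint from $\bigcup_{j<i}E_j$, and let $f_{i+1}=f_i$ outside $U$. Split $U$ into finitely many clopen pieces $P$, each of which is mapped by $f_i$ into a non-empty clopen set $W_P$ of diameter less than $\varepsilon2^{-i-1}$. If $y_i\notin P$, let $f_{i+1}$ be constant on $P$ with value in $X\cap W_P$. If $y_i\in P$, choose $b\in Y\cap W_P$ and points $a_m\in X\cap W_P$ converging to $b$. Put $f_{i+1}(y_i)=b$, and put $f_{i+1}(t)=a_m$ for $t\in P$ with $d(t,y_i)=2^{-m}$.

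The sequence $\pair{f_i:i\in\omega}$ converges to some $f\in\maps$ with $\rho(f,f_0)\leq\varepsilon$. For each $i$, $f$ agrees with $f_{i+1}$ on $E_i$. Thus $\pair{f,y}\in S$.
\end{proof}

Call a non-empty set $A\subset\maps$ \emph{rich} if $S\cap(A\times E)$ is dense in $A\times E$. Equivalently, $S_k\cap A$ is dense in $A$ for every $k$, where
$$
S_k=\{f\in\maps:\exists y\in B_k\ (\pair{f,y}\in S)\}.
$$
Let $\QQ(X,Y)$ be the set of compact rich subsets of $\maps$, ordered by inclusion. It has size at most $\mathfrak c$. A non-empty relatively open subset of a rich set is rich. In particular, if a ball $W$ meets a condition $p$, then $p\cap W$ is a condition.

\begin{lemma}\label{rich}
\begin{enumerate}[label=(\alph*)]
\item Every rich set that belongs to $\MI$ contains a condition. In particular, $\QQ(X,Y)\neq\emptyset$.
\item Conditions have no isolated points.
\item Every dense $G_\delta$ subset of a condition contains a condition.
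\end{enumerate}
\end{lemma}
\begin{proof}
(a) Apply Lemma \ref{compact} to the traces of the sets $S_k$. The Polish space $\maps$ is rich by Lemma \ref{special}.

(b) Since $X\cap Y=\emptyset$, for each $f$ there is at most one $y$ with $\pair{f,y}\in S$. So a singleton is not rich.

(c) Let $N=\bigcap_nO_n$, where each $O_n$ is dense and open in the condition $r$. The set $S'=S\cap(r\times E)$ is closed in $S$, so it belongs to $\MI$ and is a Baire space. It is dense in $r\times E$, so each $S'\cap(O_n\times E)$ is dense and open in $S'$. Hence $S\cap(N\times E)$ is dense in $r\times E$. Thus the Polish space $N$ is rich, and (a) applies.
\end{proof}

The poset $\QQ(X,Y)$ is a relative of the one that Miller \cite{miller} used to destroy partitions into closed sets. The tree of conditions in the next proof is a familiar device for posets of this kind (compare the treatment of $\sigma$-ideals generated by closed sets in \cite{zapletal}).

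\begin{lemma}\label{proper}
$\QQ(X,Y)$ is proper and $\omega^\omega$-bounding.
\end{lemma}
\begin{proof}
Let $M$ be a countable elementary submodel of a large enough $H(\theta)$ with $\QQ(X,Y)\in M$, and let $p\in M$ be a condition. Every ball belongs to $M$. Let $\{\mathcal D_n:n\in\omega\}$ list the dense open subsets of $\QQ(X,Y)$ that are in $M$. By recursion on $s\in\omega^{<\omega}$ we choose a ball $W_s$, a condition $p_s\in M$ and a map $f_s$ such that
\begin{enumerate}
\item $W_\emptyset=\maps$ and $p_\emptyset=p$,
\item $p_s\subset W_s$ and $f_s\in p_s\cap S_{|s|}$,
\item the balls $W_{s^\frown j}$, $j\in\omega$, are pairwise disjoint subsets of $W_s\setminus\{f_s\}$,
\item $\rho(f,f_s)<2^{-j}$ for all $f\in W_{s^\frown j}$, and
\item $p_{s^\frown j}\subset p_s$ and $p_{s^\frown j}\in\mathcal D_{|s|}$.
\end{enumerate}
Given $W_s$ and $p_s$, the map $f_s$ exists because $p_s$ is rich. As $f_s$ is not isolated in $p_s$, there are balls that satisfy (3) and (4) and meet $p_s$. Each $p_s\cap W_{s^\frown j}$ is a condition in $M$, so it has an extension $p_{s^\frown j}\in\mathcal D_{|s|}\cap M$.

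Let $r\subset p$ be the closure of $\{f_s:s\in\omega^{<\omega}\}$. By (4), for every $l>|s|$, every neighborhood of $f_s$ contains some $f_t$ with $|t|=l$. Since each $B_k$ is listed infinitely often, (2) shows that $r$ is rich. For the same reason, each
$$
O_n=r\cap\bigcup\{W_s:|s|=n+1\}
$$
is dense and open in $r$. By Lemma \ref{rich}(c) there is a condition $q\subset\bigcap_nO_n$.

By (2) and (3), $f_t\in W_s$ holds only if $s\subset t$, and in that case $f_t\in p_s$. Since $W_s$ is open and $p_s$ is closed, we get $r\cap W_s\subset p_s$. Fix $n$. By compactness there is a finite $\Sigma_n\subset\omega^{n+1}$ with $q\subset\bigcup\{W_s:s\in\Sigma_n\}$. Any condition $q'\subset q$ meets $W_s$ for some $s\in\Sigma_n$, and then $q'\cap W_s$ extends both $q'$ and $p_s$. So the finite subset $\{p_s:s\in\Sigma_n\}$ of $\mathcal D_n\cap M$ is predense below $q$.

This shows that $q$ is $M$-generic. Moreover, let $\dot h\in M$ be a name for an element of $\omega^\omega$. The conditions that decide $\dot h(m)$ form one of the sets $\mathcal D_n$, so $q$ leaves only finitely many possible values for $\dot h(m)$. Thus $q$ forces that $\dot h$ is bounded by a ground model function.
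\end{proof}

The two properties of the generic map come from the following lemma.

\begin{lemma}\label{dense}
Let $p\in\QQ(X,Y)$.
\begin{enumerate}[label=(\alph*)]
\item Let $i\in\omega$ and let $T$ be a closed nowhere dense subset of the space $E_i$. Then there are a condition $q\subset p$ and a compact $L\subset X$ such that $f[T]\subset L$ for all $f\in q$.
\item Let $U_n\supset D_n$ be clopen for $n\in\omega$, and let $H=\bigcap_nU_n$. Then there are a condition $q\subset p$ and a compact $L\subset Y$ such that $f[H]\cap L\neq\emptyset$ for all $f\in q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The set $N=\{f\in p:f[T]\in\hyp(X)\}$ belongs to $\MI$ by Lemma \ref{closure}. The set $\{y\in E:y_i\notin T\}$ is dense and open in $E$. So the pairs $\pair{f,y}\in S$ with $f\in p$ and $y_i\notin T$ are dense in $p\times E$. Each such pair has $f\in N$, so $N$ is rich. Take a condition $q\subset N$ and let $L=\{f(t):f\in q,\ t\in T\}$.

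(b) Let $J=\{i:E_i\subset H\}$, which is non-empty because $D_0\subset H$. Let $H'\subset H$ be the closure of $\bigcup_{i\in J}E_i$.

We claim that every open $O\subset\csf$ that meets $H'$ contains $E_j$ for some $j\in J$. Indeed, $O$ meets $E_i$ for some $i\in J$, and $E_i\subset D_n$ for some $n$. Then $O\cap U_0\cap\dots\cap U_n$ meets $D_n$, so it contains some $E_j$ with $E_j\subset D_{n+1}$. For $m>n$ we also have $E_j\subset D_m\subset U_m$. So $j\in J$.

By Lemma \ref{closure}, the space
$$
N=\{\pair{f,t}\in p\times H':f(t)\in Y\}
$$
belongs to $\MI$. We check that each $A_k=N\cap(S_k\times H')$ is dense in $p\times H'$. Let $W$ be a ball that meets $p$ and let $O$ be an open set that meets $H'$. Take $j\in J$ with $E_j\subset O$. As $p$ is rich, there is $\pair{f,y}\in S$ with $f\in p\cap W$ and $y\in B_k$. Then $\pair{f,y_j}\in A_k\cap(W\times O)$.

Lemma \ref{compact} gives a non-empty compact $R\subset N$ in which each $A_k\cap R$ is dense. Let $q\subset p$ be the projection of $R$ to the first coordinate. The projection of $A_k\cap R$ is dense in $q$ and contained in $S_k$, so $q$ is a condition. The set $L=\{f(t):\pair{f,t}\in R\}$ is as required.
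\end{proof}

\begin{lemma}\label{kill}
Let $\pair{X,Y}$ be a Menger pair in a model $V_0$. Let $V_1$ be an $\omega^\omega$-bounding extension of $V_0$ that contains a $\QQ(X,Y)$-generic filter over $V_0$. In $V_1$, let $X',Y'\subset\csf$ satisfy the following for every compact $L\subset\csf$ coded in $V_0$:
$$
\text{if }V_0\models L\subset X\text{, then }L\subset X';\qquad
\text{if }V_0\models L\subset Y\text{, then }L\subset Y'.
$$
If $\csf\setminus X'$ is Menger in $V_1$, then $X'\cap Y'\neq\emptyset$.
\end{lemma}
\begin{proof}
Work in $V_1$. The reinterpreted members of the generic filter are compact and have the finite intersection property. Let $f\in\maps$ belong to all of them. The statements ``$g[T]\subset L$ for all $g\in q$'' and ``$g[H]\cap L\neq\emptyset$ for all $g\in q$'' from Lemma \ref{dense} assert inclusions between closed subsets of $\maps$. So they are absolute between $V_0$ and $V_1$.

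Let $i\in\omega$ and $t\in E_i$. There are no Cohen reals over $V_0$, so $t$ belongs to a closed nowhere dense subset $T$ of $E_i$ coded in $V_0$. By Lemma \ref{dense}(a) and genericity, $f[T]\subset L$ for some compact $L$ with $V_0\models L\subset X$. Hence $f(t)\in X'$. It follows that the Menger set $Z=f^{-1}[\csf\setminus X']$ is disjoint from every $D_n$.

Consider the clopen sets $U_{n,k}=\{t:d(t,D_n)\leq2^{-k}\}$. For fixed $n$, their complements form an increasing open cover of $Z$. So there is $h\in\omega^\omega$ such that $H=\bigcap_nU_{n,h(n)}$ is disjoint from $Z$, that is, $f[H]\subset X'$. Increasing $h$ only makes $H$ smaller, so we may take $h\in V_0$. By Lemma \ref{dense}(b) and genericity, $f[H]$ meets a compact $L$ with $V_0\models L\subset Y$. Thus $f[H]$ meets $Y'$.
\end{proof}

It remains to arrange that every Menger pair is caught at some stage of an iteration.

\begin{proof}[Proof of Theorem \ref{actualthm}]
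Let $\Gamma=\{\alpha<\omega_2:\operatorname{cf}(\alpha)=\omega_1\}$. We start from a model $V$ of CH and $\diamondsuit(\Gamma)$, such as the constructible universe. Fix sets $A_\alpha\subset2\times\alpha\times\alpha$, $\alpha\in\Gamma$, such that for each $A\subset2\times\omega_2\times\omega_2$ there are stationarily many $\alpha\in\Gamma$ with $A\cap(2\times\alpha\times\alpha)=A_\alpha$.

We define a countable support iteration $\pair{\PP_\alpha,\dot\QQ_\alpha:\alpha<\omega_2}$, together with conditions $u_\xi$ and names $\dot x_\xi$ for $\xi<\omega_2$. Suppose that $\PP_\alpha$ has been defined. By (F2) we can use the indices $\omega_1\cdot\alpha\leq\xi<\omega_1\cdot(\alpha+1)$ to list a dense set of conditions $u_\xi\in\PP_\alpha$, and to list $\PP_\alpha$-names $\dot x_\xi$ that are forced to enumerate $\csf$. If $\alpha\in\Gamma$, consider in $V[G_\alpha]$ the sets
$$
X^\alpha_j=\{x_\xi:\exists\eta\ (\pair{j,\xi,\eta}\in A_\alpha\text{ and }u_\eta\in G_\alpha)\},\qquad j\in2,
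$$
where $x_\xi$ is the value of $\dot x_\xi$. If they form a Menger pair in $V[G_\alpha]$, let $\QQ_\alpha$ be $\QQ(X^\alpha_0,X^\alpha_1)$ with a largest element adjoined. In all other cases let $\QQ_\alpha$ be trivial. By Lemma \ref{proper}, (F1)--(F3) apply.

Let $G$ be $\PP_{\omega_2}$-generic. Then $\mathfrak d=\omega_1$ in $V[G]$. Suppose that $\pair{X_0,X_1}$ is a Menger pair in $V[G]$. Choose names $\dot X_0,\dot X_1$ for these sets, and in $V$ let
$$
A=\{\pair{j,\xi,\eta}:u_\eta\Vdash\dot x_\xi\in\dot X_j\}.
$$

Work in $V[G]$ and put $R_\alpha=\{x_\xi:\xi<\alpha\}$. The conditions $u_\eta$ are dense in $\PP_{\omega_2}$, and $R_{\omega_2}=\csf$ by (F3). We code closed subsets of $\csf$, and sequences of families of clopen subsets of $\csf$, by elements of $\csf$ in the usual way. Closing off under witnesses, we get a club of $\alpha<\omega_2$ such that $\omega_1\cdot\alpha=\alpha$ and, for $j\in2$,
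\begin{enumerate}
\item if $\xi<\alpha$ and $x_\xi\in X_j$, then there is $\eta<\alpha$ with $u_\eta\in G$ and $\pair{j,\xi,\eta}\in A$,
\item $X_j\cap R_\alpha$ is dense in $\csf$,
\item if a closed set $L$ is coded in $R_\alpha$ and $L\not\subset X_j$, then $R_\alpha$ meets $L\setminus X_j$, and
\item if a sequence of covers of $\csf\setminus X_j$ by clopen subsets of $\csf$ is coded in $R_\alpha$, then so is some sequence of finite subfamilies that witnesses the Menger property for it.
\end{enumerate}
An $\omega_2$-c.c.\ poset preserves stationary subsets of $\omega_2$. So there is $\alpha\in\Gamma$ in this club with $A\cap(2\times\alpha\times\alpha)=A_\alpha$. By (F3), $R_\alpha=\csf\cap V[G_\alpha]$. By (1), $X^\alpha_j=X_j\cap R_\alpha$. Hence (3) says that, for each compact $L$ coded in $V[G_\alpha]$,
\begin{equation}\tag{$*$}
\text{if }V[G_\alpha]\models L\subset X_j^\alpha\text{, then }V[G]\models L\subset X_j.
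\end{equation}

We claim that $\pair{X^\alpha_0,X^\alpha_1}$ is a Menger pair in $V[G_\alpha]$. The two sets are disjoint, and they are dense by (2). In $V[G_\alpha]$, let $\pair{\mathcal U_n:n\in\omega}$ be a sequence of covers of $\csf\setminus X^\alpha_j$ by clopen subsets of $\csf$. (It is enough to consider such covers.) By $(*)$ applied to $\csf\setminus\bigcup\mathcal U_n$, each $\mathcal U_n$ covers $\csf\setminus X_j$ in $V[G]$. By (4), $V[G_\alpha]$ contains a sequence of finite subfamilies that together cover $\csf\setminus X_j$, and thus also $R_\alpha\setminus X^\alpha_j$. This proves the claim.

So at stage $\alpha$ we forced with $\QQ(X^\alpha_0,X^\alpha_1)$. By (F1), $V[G]$ is an $\omega^\omega$-bounding extension of $V$, and hence of $V[G_\alpha]$. Now $(*)$ and Lemma \ref{kill} give $X_0\cap X_1\neq\emptyset$, a contradiction.
\end{proof}

\section{The example}\label{examplesection}

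We first show in ZFC that, as far as existence is concerned, nothing is lost by looking only at the spaces $\xi(\filt)$, or only at crowded spaces.

\begin{thm}\label{equiv}
The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $C_p(X)$ is Menger at infinity for some non-discrete space $X$.
\item $\filt^+$ is Menger for some free filter $\filt$ on $\omega$.
\item $C_p(X)$ is Menger at infinity for some countably infinite crowded space $X$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (c) implies (a).

Assume (a). By \cite[Proposition 6.2]{btz}, $C_p(X)$ is first countable. So $X$ is countable, and therefore zero-dimensional. Let $x$ be a non-isolated point, and partition $X\setminus\{x\}$ into non-empty clopen subsets $O_n$, $n\in\omega$, of $X$. For $a\subset\omega$ let $\varphi(a)$ be the characteristic function of $\bigcup_{n\in a}O_n$. Then $\varphi$ embeds the compact space $\pow(\omega)$ in $\RR^X$. The function $\varphi(a)$ is continuous if and only if $x$ is not in the closure of $\bigcup_{n\in a}O_n$. The sets $a$ with this property form an ideal $\ideal$, and $\ideal$ is homeomorphic to a closed subspace of $C_p(X)$. So $\pow(\omega)\setminus\ideal$ is Menger, and the dual filter witnesses (b).

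Assume (b). We use the well-known filter version of the Arhangel'ski\u\i--Franklin space \cite{af}. Let $X=\omega^{<\omega}$, and declare $U\subset X$ open if $\{n:s^\frown n\in U\}\in\filt$ for all $s\in U$. This is a $T_1$ topology without isolated points. If $U$ is open and $s\in U$, then
$$
\{t\supset s:t\res m\in U\text{ whenever }|s|\leq m\leq|t|\}
$$
is a clopen neighborhood of $s$ contained in $U$. So $X$ is Tychonoff.

Let $c_\filt\subset\RR^\omega$ consist of the sequences that converge to $0$ along $\filt$. It is homeomorphic to a closed subspace of $C_p(\xi(\filt))$, so $c_\filt\in\MI$ by Theorem \ref{bhg}. For $f\in\RR^X$ and $s\in X$, let $\Delta_sf=\pair{f(s^\frown n)-f(s):n\in\omega}$. By the definition of the topology, $f$ is continuous if and only if $\Delta_sf\in c_\filt$ for all $s$. The map $f\mapsto\pair{f(\emptyset),\pair{\Delta_sf:s\in X}}$ is a homeomorphism from $\RR^X$ onto $\RR\times(\RR^\omega)^X$, and it carries $C_p(X)$ onto $\RR\times(c_\filt)^X$. By Lemma \ref{closure}(a), $C_p(X)\in\MI$.
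\end{proof}

Write $h\leq^*g$ if $h(n)\leq g(n)$ for all but finitely many $n$. The principle $\diamondsuit(\mathfrak d)$ of Moore, Hru\v s\'ak and D\v zamonja \cite{mhd} is the following statement, which implies $\mathfrak d=\omega_1$.
\begin{quote}
For every sequence of Borel maps $\Psi_\delta:2^\delta\to\omega^\omega$, $\delta<\omega_1$, there are $g_\delta\in\omega^\omega$ such that $\{\delta:\Psi_\delta(z\res\delta)\leq^*g_\delta\}$ is stationary for each $z\in2^{\omega_1}$.
\end{quote}

\begin{thm}\label{diamond}
$\diamondsuit(\mathfrak d)$ implies that there is a free filter $\filt$ on $\omega$ with $\filt^+$ Menger.
\end{thm}

By \cite[Theorem 6.6]{mhd}, a proper countable support iteration of length $\omega_2$ of Borel posets, each forcing equivalent to the disjoint sum of two copies of itself, forces $\diamondsuit(\mathfrak d)$ provided that it forces $\mathfrak d=\omega_1$. This applies to the iteration of Silver forcing over a model of CH. Chodounsk\'y and Guzm\'an proved that the resulting model has no $P$-points \cite[Theorem 6]{cg}. So Theorem \ref{second} follows from Theorems \ref{equiv} and \ref{diamond}. Since Menger ultrafilters are $P$-points \cite[Observation 3.4]{btz}, we also get the following.

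\begin{coro}
In the Silver model there is a free filter $\filt$ with $\filt^+$ Menger, but there is no free Menger ultrafilter.
\end{coro}

Thus \cite[Question 4.3]{bhg}, which asks whether these two existence statements are equivalent, has a negative answer. By Theorems \ref{main} and \ref{second}, the existence of a crowded example \cite[Question 4.4]{bhg} is independent of ZFC.

To prove Theorem \ref{diamond}, we build an ideal from compact pieces while promising that certain other compact sets will stay outside it. This scheme and the idea of the next lemma come from \cite[Sections 2 and 3]{mrz}. The recursion there has length $\mathfrak c$ and treats every sequence of compact sets. We have only $\omega_1$ steps, and we use $\diamondsuit(\mathfrak d)$ to ensure that each compact subset of the final ideal is already contained in one of its approximations.

\begin{lemma}\label{step}
Let $\ideal$ be a $\sigma$-compact ideal, let $P\subset\pow(\omega)\setminus\ideal$ be $\sigma$-compact with $\omega\in P$, and let $K_n\subset\ideal$ be compact for $n\in\omega$. Then there are clopen sets $U_n\supset K_n$ and a $\sigma$-compact ideal $\ideal'$ such that $\ideal\cup\bigcap_nU_n\subset\ideal'$ and $\ideal'\cap P=\emptyset$.
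\end{lemma}
\begin{proof}
Write $\ideal=\bigcup_nL_n$ and $P=\bigcup_nP_n$ as increasing unions of compact sets. For compact $C\subset\pow(\omega)$, let $c_n(C)$ be the family of all subsets of unions of at most $n$ members of $C\cup L_n$. This family is compact, and $c_n$ commutes with intersections of decreasing sequences of compact sets. Since $c_n(K_n)\subset\ideal$ is disjoint from $P_n$, there is a clopen $U_n\supset K_n$ with $c_n(U_n)\cap P_n=\emptyset$. Let $H=\bigcap_nU_n$ and $\ideal'=\bigcup_nc_n(H)$. This union is increasing, so $\ideal'$ is disjoint from $P$. It contains $\ideal\cup H$ and is closed under subsets and finite unions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diamond}]
Let $\hyp=\hyp(\csf)$, and let $\Lambda$ be the club of all $0<\delta<\omega_1$ with $\omega\cdot\delta=\delta$. For $\delta\in\Lambda$, fix a bijection $e_\delta:\omega\to\delta$ and define a Borel map $\Psi_\delta:\hyp\times\hyp^\delta\to\omega^\omega$ as follows.

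Suppose that $K\neq\emptyset$ and that $K\cap L_\xi$ is nowhere dense in $K$ for every $\xi<\delta$. Put $s_{-1}=\emptyset$. Let $s_n$ be the first proper extension of $s_{n-1}$, in a fixed enumeration of $2^{<\omega}$, such that
$$
[s_n]\cap K\neq\emptyset\quad\text{and}\quad[s_n]\cap L_{e_\delta(n)}=\emptyset.
$$
Let $\Psi_\delta(K,\pair{L_\xi:\xi<\delta})(n)=|s_n|$. At all other arguments, let $\Psi_\delta$ be the zero function.

Using a Borel isomorphism between $\hyp$ and $\csf$, we can code sequences of compact sets by binary sequences, one block of length $\omega$ for each set. So $\diamondsuit(\mathfrak d)$ gives $g_\delta\in\omega^\omega$, $\delta\in\Lambda$, such that for all $K\in\hyp$ and $\pair{L_\xi:\xi<\omega_1}\in\hyp^{\omega_1}$ there is $\delta\in\Lambda$ with $\Psi_\delta(K,\pair{L_\xi:\xi<\delta})\leq^*g_\delta$.

By recursion on $\alpha<\omega_1$ we build an increasing sequence of $\sigma$-compact ideals $\ideal_\alpha$ and an increasing sequence of $\sigma$-compact sets $P_\alpha$ with $\ideal_\alpha\cap P_\alpha=\emptyset$. Once $\ideal_\alpha$ is defined, we fix
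\begin{enumerate}[label=(\roman*)]
\item compact sets $L_{\omega\cdot\alpha+n}$, $n\in\omega$, whose union is $\ideal_\alpha$, and
\item a family $\mathcal S_\alpha\subset\hyp(\ideal_\alpha)^\omega$ of size at most $\omega_1$ that is cofinal under coordinatewise inclusion.
\end{enumerate}
For (ii) we use van Engelen's theorem \cite{engelen} that the compact subsets of a coanalytic space have a cofinal subfamily of size at most $\mathfrak d$. We apply it to the Borel space $(\ideal_\alpha)^\omega$ and take projections. By the usual bookkeeping, each stage $\alpha>0$ is assigned a member of $\bigcup_{\beta<\alpha}\mathcal S_\beta$, and each member of each $\mathcal S_\beta$ is assigned to some stage.

Let $\ideal_0$ be the ideal of finite sets and let $P_0=\{\omega\}$. Now let $\alpha>0$. If $\alpha\notin\Lambda$, put $T_\alpha=\emptyset$. If $\alpha\in\Lambda$, let $T_\alpha$ be the union of the compact sets
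$$
\{a\in\csf:\forall n\in\omega\ ([a\res h(n)]\cap L_{e_\alpha(n)}=\emptyset)\},
$$
where $h$ ranges over the countably many finite modifications of $g_\alpha$. In this case $T_\alpha$ is disjoint from $\bigcup_{\xi<\alpha}L_\xi=\bigcup_{\beta<\alpha}\ideal_\beta$. Let $P_\alpha=T_\alpha\cup\bigcup_{\beta<\alpha}P_\beta$. We obtain $\ideal_\alpha$ by applying Lemma \ref{step} to $\bigcup_{\beta<\alpha}\ideal_\beta$, to $P_\alpha$ and to the sequence assigned to $\alpha$.

The ideal $\ideal=\bigcup_{\alpha<\omega_1}\ideal_\alpha$ is disjoint from every $P_\alpha$. Let $\filt$ be its dual filter.

We first show that every non-empty compact $K\subset\ideal$ has a non-empty relatively open subset contained in some $L_\xi$. Otherwise each $K\cap L_\xi$ is nowhere dense in $K$. Take $\delta\in\Lambda$ with $\Psi_\delta(K,\pair{L_\xi:\xi<\delta})\leq^*g_\delta$, and let the $s_n$ be as in the definition of $\Psi_\delta$. The point $a=\bigcup_ns_n$ belongs to $K$. The function $h(n)=\max\{g_\delta(n),|s_n|\}$ is a finite modification of $g_\delta$, and it witnesses that $a\in T_\delta\subset P_\delta$. This contradicts $K\subset\ideal$.

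It follows that every compact $K\subset\ideal$ lies in some $\ideal_\alpha$. Indeed, let $O$ be the union of all relatively open subsets of $K$ that are covered by countably many of the $L_\xi$. Since $O$ is Lindel\"of, it is itself covered by countably many of them. If $K\setminus O$ were non-empty, the previous paragraph would give a relatively open $W\subset K$ and some $\xi$ with $\emptyset\neq W\setminus O\subset L_\xi$. But then $W\subset O$ by the definition of $O$. So $K=O$.

Finally, let $\mathcal U_n$, $n\in\omega$, be covers of $\filt^+=\pow(\omega)\setminus\ideal$ by open subsets of $\pow(\omega)$. The compact sets $K_n=\pow(\omega)\setminus\bigcup\mathcal U_n$ lie in $\ideal$, so they all lie in a single $\ideal_\beta$. Some member of $\mathcal S_\beta$ is coordinatewise above $\pair{K_n:n\in\omega}$. At the stage to which it was assigned, we found clopen sets $U_n\supset K_n$ with $\bigcap_nU_n\subset\ideal$. The compact set $\pow(\omega)\setminus U_n$ is covered by a finite $\mathcal V_n\subset\mathcal U_n$, and $\bigcup_n\mathcal V_n$ covers $\filt^+$. So $\filt^+$ is Menger.
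\end{proof}

\section{Questions}\label{quessection}

Non-meager $P$-filters exist when $\mathfrak d=\omega_1$ (see \cite[section 4.4.C]{bart}). For such a filter $\filt$, the space $C_p(\xi(\filt))$ is hereditarily Baire \cite{marciszewski}. So Theorem \ref{actualthm} also separates the following two existence problems.

\begin{coro}
It is consistent that $C_p(X)$ is hereditarily Baire for some countable non-discrete $X$, while it is Menger at infinity for no non-discrete $X$.
\end{coro}

The same model shows that $\diamondsuit(\mathfrak d)$ cannot be weakened to $\mathfrak d=\omega_1$ in Theorem \ref{diamond}. Our iteration gives no information about larger values of $\mathfrak d$.

\begin{ques}
Is it consistent that $\mathfrak d>\omega_1$ and there are no Menger pairs?
\end{ques}

A free filter with $\filt^+$ Menger gives a group whose remainder is Menger and not $\sigma$-compact. By the proof of Theorem \ref{main}, such a group gives a Menger pair. We do not know whether these implications can be reversed.

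\begin{ques}
If there is a Menger pair, must there be a free filter $\filt$ with $\filt^+$ Menger?
\end{ques}

By Theorem \ref{main}, ZFC does not provide the maximal space asked for in \cite[Question 4.5]{bhg}. The other half of that problem remains.

\begin{ques}
Under CH, is $C_p(X)$ Menger at infinity for some countable, regular, maximal space $X$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{abraham} U. Abraham, \emph{Proper forcing}, Handbook of Set Theory, Springer, 2010, 333--394.

\bibitem{arkh} A. V. Arhangel'ski\u\i, \emph{Topological Function Spaces}, Kluwer, 1992.

\bibitem{af} A. V. Arhangel'ski\u\i\ and S. P. Franklin, \emph{Ordinal invariants for topological spaces}, Michigan Math. J. 15 (1968), 313--320.

\bibitem{at} A. V. Arhangel'ski\u\i\ and M. Tkachenko, \emph{Topological Groups and Related Structures}, Atlantis Press, 2008.

\bibitem{aurichi-bella} L. F. Aurichi and A. Bella, \emph{When is a space Menger at infinity?}, Appl. Gen. Topol. 16 (2015), 75--80.

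\bibitem{bart} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{bhg} A. Bella and R. Hern\'andez-Guti\'errez, \emph{A non-discrete space $X$ with $C_p(X)$ Menger at infinity}, arXiv:1809.05508.

\bibitem{btz} A. Bella, S. Tokg\"oz and L. Zdomskyy, \emph{Menger remainders of topological groups}, Arch. Math. Logic 55 (2016), 767--784.

\bibitem{canjar} R. M. Canjar, \emph{Mathias forcing which does not add dominating reals}, Proc. Amer. Math. Soc. 104 (1988), 1239--1248.

\bibitem{cg} D. Chodounsk\'y and O. Guzm\'an, \emph{There are no P-points in Silver extensions}, Israel J. Math. 232 (2019), 759--773.

\bibitem{crz} D. Chodounsk\'y, D. Repov\v s and L. Zdomskyy, \emph{Mathias forcing and combinatorial covering properties of filters}, J. Symb. Log. 80 (2015), 1398--1410.

\bibitem{engelen} F. van Engelen, \emph{Cofinal families of compacta in separable metric spaces}, Proc. Amer. Math. Soc. 104 (1988), 1271--1273.

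\bibitem{hen-is} M. Henriksen and J. R. Isbell, \emph{Some properties of compactifications}, Duke Math. J. 25 (1958), 83--105.

\bibitem{krupski} M. Krupski, \emph{Games and hereditary Baireness in hyperspaces and spaces of probability measures}, arXiv:2004.02013.

\bibitem{marciszewski} W. Marciszewski, \emph{P-filters and hereditary Baire function spaces}, Topology Appl. 89 (1998), 241--247.

\bibitem{miller} A. W. Miller, \emph{Covering $2^\omega$ with $\omega_1$ disjoint closed sets}, The Kleene Symposium, North-Holland, 1980, 415--421.

\bibitem{mrz} G. Molica Bisci, D. Repov\v s and L. Zdomskyy, \emph{Coideals as remainders of groups distinguishing between combinatorial covering properties}, arXiv:2205.00019.

\bibitem{mhd} J. T. Moore, M. Hru\v s\'ak and M. D\v zamonja, \emph{Parametrized $\diamondsuit$ principles}, Trans. Amer. Math. Soc. 356 (2004), 2281--2306.

\bibitem{scheepers} M. Scheepers, \emph{Combinatorics of open covers I: Ramsey theory}, Topology Appl. 69 (1996), 31--62.

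\bibitem{shelah} S. Shelah, \emph{Proper and Improper Forcing}, second edition, Springer, 1998.

\bibitem{zapletal} J. Zapletal, \emph{Forcing Idealized}, Cambridge University Press, 2008.

\end{thebibliography}

\end{document}
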